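\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Order and class of smooth congruences of lines in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
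\subjclass[2020]{14M15, 14G17, 14J25}
\keywords{Congruence of lines, bidegree, Frobenius morphism, fundamental curve}

\begin{document}

\begin{abstract}
We prove that, in any characteristic, the class of a smooth congruence of lines in $\bbP^3$ of order $m\ge 14$ is at most $m^2-m+1$, and we find all cases of equality. They exist exactly when $m-1$ is a power of the characteristic. In particular, the inequality between the order and the class predicted by Dolgachev and Reider fails in every positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{congruence} we mean an irreducible surface $S$ in the Grassmannian $G=G_1(\bbP^3)$. The lines that it parameterizes are its \emph{rays}. The lines through a given point form an \emph{$\alpha$-plane} in $G$, and the lines in a given plane form a \emph{$\beta$-plane}. The intersection numbers of $S$ with these planes are the \emph{order} $m$ and the \emph{class} $n$ of $S$, and $(m,n)$ is its \emph{bidegree}. Projective duality interchanges $m$ and $n$. We refer to \cite{AS} for the general theory.

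A basic problem about smooth congruences is to decide how large the class can be when the order is given. For example, a complete intersection has $m=n$, the secant lines of a twisted cubic and of a quartic elliptic curve form congruences of bidegrees $(1,3)$ and $(2,6)$, and the dual of a Reye congruence has bidegree $(3,7)$. Dolgachev and Reider \cite{DR} conjectured that the universal bundles are semistable on any smooth congruence that spans the Pl\"ucker space. Over the complex numbers, Bogomolov's inequality turns this into the prediction
\begin{equation}\label{DRineq}
n\le 3m.
\end{equation}
Gross \cite{Gross} proved that $n=O(m^{4/3})$ for smooth complex congruences, and Arrondo and Cobo \cite{AC} verified the conjecture when $m+n\le 10$.

We consider the same problem in characteristic $p>0$, where the inequalities of Bogomolov and Miyaoka are not available. The answer is quite different. For every power $q$ of $p$, we construct smooth congruences of bidegree
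$$
(q+1,\ q^2+q+1),
$$
which we call \emph{Frobenius congruences}. Thus, neither \eqref{DRineq} nor the bound of Gross holds in any positive characteristic. Our main result says that these examples are extremal: every smooth congruence of order $m\ge 14$ satisfies
\begin{equation}\label{mainineq}
n\le m^2-m+1,
\end{equation}
with equality only for Frobenius congruences. The proof splits into the four cases of Table~\ref{cases}. There, a congruence is called coplanar if the rays through the generic point of $\bbP^3$ lie in a plane.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Congruence & Order & Class\\ \hline
contained in a linear complex & $m$ & $\le 2m$\\
with a fundamental curve & $m$ & $\le m^2-m$\\
coplanar, and not as above & $q+1$ & $\le q^2+q+1$\\
not coplanar & $m$ & $\le m^2-m$\\ \hline
\end{tabular}
\medskip
\caption{Smooth congruences of order at least $14$}\label{cases}
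\end{table}

Some restriction on the order is needed, since the bidegree $(1,3)$ violates \eqref{mainineq}. For $3\le m\le 13$, we obtain only the weaker bound $n\le m^2+5m+4$. We do not address the conjecture of Dolgachev and Reider over the complex numbers. Our result may be compared with the theorem of Page, Ryan, and Smith \cite{PRS} that Hermitian surfaces attain the largest number of lines among smooth surfaces of their degree in $\bbP^3$.

Several known ideas enter the proof. Following Ellingsrud and Peskine \cite{EP}, we estimate the second Chern class of a normal bundle by differentiating the equation of a hypersurface. Our hypersurface lives in the flag variety. We also use an inseparable version of Laudal's lifting argument \cite{Laudal}, and the approach of Arrondo and Gross \cite{AG} to fundamental curves.

In Section~\ref{general}, we collect three numerical estimates valid for all smooth congruences. In Section~\ref{frob}, we construct Frobenius congruences (Proposition~\ref{exist}) and show that the ratios $n/m$ are dense in the positive real numbers (Corollary~\ref{dense}). Section~\ref{fund} treats congruences with a fundamental curve. In Sections~\ref{copl} and~\ref{noncopl}, we study the coplanar and the non-coplanar case (Theorems~\ref{coplanar} and~\ref{noncoplanar}) and deduce the main result (Theorem~\ref{main}).

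We work over an algebraically closed field $\Bbbk$ of characteristic $p\ge 0$.

\section{Generalities on smooth congruences}\label{general}

Let $\bbP^3$ be the space of one-dimensional subspaces of $W=\Bbbk^4$, and let
$$
0\longrightarrow U\longrightarrow W\otimes\calO_G\longrightarrow Q\longrightarrow 0
$$
be the tautological sequence on $G$. Put $E=U^\vee$, and let $H=c_1(E)=c_1(Q)$ be the Pl\"ucker class. The classes of the two kinds of planes are $\alpha=c_2(Q)$ and $\beta=c_2(E)$. They satisfy $\alpha^2=\beta^2=1$, $\alpha\beta=0$, and $\alpha+\beta=H^2$. The tangent bundle $T_G=E\otimes Q$ is globally generated, with $c_1=4H$ and $c_2=7H^2$. A \emph{linear complex} is a hyperplane section of $G$.

Let $S$ be a smooth congruence of bidegree $(m,n)$ with $m\ge 2$, and let $N$ be its normal bundle in $G$. We set
$$
d=H^2\cdot S=m+n,\qquad \kappa=c_1(N)\cdot H=(K_S+4H)\cdot H.
$$
The self-intersection formula gives
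\begin{equation}\label{double}
m^2+n^2=c_2(N)=7d+4K_S\cdot H+K_S^2-c_2(S).
\end{equation}

\begin{lemma}\label{hodge}
We have $\kappa\ge d$ and
$$
n-m+\frac{2m^2}{d}\le \left(\frac{\kappa}{d}-1\right)^2+1.
$$
In particular, if $n\ge m^2-m+1$, then $\kappa>md$.
\end{lemma}

\begin{proof}
The bundle $P=N_{S/\bbP^5}(-H)$ is globally generated, so $c_1(P)$ is nef and $c_1(P)^2\ge c_2(P)$. It is an extension of $\calO_S(H)$ by $N(-H)$. Hence, $c_1(P)=c_1(N)-H$ and $c_2(P)=c_2(N)-d$. This gives $\kappa\ge d$ and, by the Hodge index theorem, $m^2+n^2-d\le(\kappa-d)^2/d$. Dividing by $d$, we get the displayed inequality. If $n\ge m^2-m+1$, its left-hand side is greater than $(m-1)^2+1$.
\end{proof}

Let $\Fl=\{(x,\ell):x\in\ell\}$ be the flag variety, with projections $f\colon\Fl\to\bbP^3$ and $\pi\colon\Fl\to G$. Let $h$ be the pull-back of the class of a plane. We usually omit pull-backs from the notation. The map $f$ is a $\bbP^2$-bundle, and
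$$
\calE:=f_*\calO(H)=\Omega^1_{\bbP^3}(2).
$$
The smooth threefold $Z=\pi^{-1}(S)$ has degree $m$ over $\bbP^3$ and normal bundle $N$ in $\Fl$. On $Z$, we have $K_Z=K_S+H-2h$, $h^3=m$, and
\begin{equation}\label{inter}
h^2\cdot D=(H\cdot D)_S,\qquad h\cdot D\cdot D'=(D\cdot D')_S
\end{equation}
for any divisors $D,D'$ on $S$.

Let $\bbK$ be the function field of $\bbP^3$. The generic fiber of $Z\to\bbP^3$ is a closed point $\xi$ of degree $m$ in the plane $\bbP^2_\bbK$. Its residue field may be inseparable over $\bbK$. Let $s$ be the smallest degree of a curve in $\bbP^2_\bbK$ passing through $\xi$. Such a curve is integral. We choose one and denote its closure in $\Fl$ by $Y$. Thus, $Y$ is a prime divisor containing $Z$, and
$$
Y\sim sH+ah,\qquad a\ge 0.
$$
We denote its equation by $\sigma$. We say that $S$ is \emph{coplanar} if $s=1$.

The next lemma is modeled on \cite{EP}.

\begin{lemma}\label{differential}
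Assume that $s\le 2$. Then, $d\sigma\colon N\to\calO_Z(Y)$ is not zero, and
$$
m^2+n^2\le (a+s)\kappa.
$$
\end{lemma}

\begin{proof}
The first assertion means that $\sigma$ vanishes to order one at $\xi$. This is clear if $s=1$. Let $s=2$ and $t=\lceil m/2\rceil$. The forms of degree $t$ modulo $\sigma$ form a space of dimension $2t+1>m$, so one of them is prime to $\sigma$ and vanishes at $\xi$. If $\sigma$ vanished to order at least two, B\'ezout's theorem would give $2t\ge 2m$, which is false.

Write the image of $d\sigma$ as $\calI_B(L)$, where $Y|_Z-L$ is effective and $B$ is empty or of codimension $2$ in $Z$. Then,
$$
[B]=c_2(N)-c_1(N)\cdot L+L^2.
$$
The sheaf $\calI_B(L)$ is globally generated, because $N$ is. So, $B$ lies in a proper intersection of two members of $|L|$, and $h\cdot[B]\le h\cdot L^2$. Since $h$ and $c_1(N)$ are nef, we obtain
$$
m^2+n^2=h\cdot c_2(N)\le h\cdot c_1(N)\cdot L\le h\cdot c_1(N)\cdot Y=(a+s)\kappa.\qedhere
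$$
\end{proof}

Let $k$ be the smallest integer such that $\xi$ imposes $m$ independent conditions on forms of degree $k$. The following fact is well known for points in uniform position (see \cite{Harris}). We give a proof that uses only that the ideal of $\xi$ is prime.

\begin{lemma}\label{hilbert}
\leavevmode
\begin{enumerate}
\item If $s=1$, then $k=m-1$.
\item If $s=2$, then $k=\lfloor m/2\rfloor$.
\item If $s\ge 3$, then $k\le\lfloor m/3\rfloor+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the homogeneous ideal of $\xi$. Choose a form $\tau\in I$ not divisible by $\sigma$, of the smallest possible degree $t\ge s$. It is prime to $\sigma$. Reducing modulo a general linear form, we get an ideal $J\subset\bbK[x,y]$ that contains coprime forms of degrees $s$ and $t$. The first difference of the Hilbert function of $\xi$ is $\Delta(i)=i+1-\dim J_i$. We have $\sum\Delta(i)=m$, and $k$ is the largest index with $\Delta(k)>0$. Clearly,
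$$
\Delta(i)=\min(i+1,s)\quad\text{for } i<t,\qquad \Delta(t)\le s-1.
$$

Suppose that $i\ge t$ and $\Delta(i)>0$, and put $\dim J_i=r+1$, so that $r<i$. The map $J_i\otimes\calO_{\bbP^1}\to\calO_{\bbP^1}(i)$ is surjective. Its kernel is a sum of $r$ line bundles of negative degrees, whose total degree is $-i$. At most $r-1$ of them have degree $-1$. Therefore, $\dim(xJ_i+yJ_i)\ge 2(r+1)-(r-1)=r+3$, and $\Delta(i+1)<\Delta(i)$.

Thus, starting from $\Delta(t-1)=s$, the function $\Delta$ strictly decreases until it reaches zero. This implies (1) and (2). If $s\ge 3$, then $m\ge 6$, and we may assume that $k\ge 3$. We have $\Delta(k)\ge1$, $\Delta(k-1)\ge 2$, and $\Delta(i)\ge 3$ for $2\le i\le k-2$. Hence, $m\ge 3k-3$.
\end{proof}

Now, let $\lambda$ be a general line in $\bbP^3$, and let $C=Z\cap f^{-1}(\lambda)$. The map $Z\to\bbP^3$ is finite, and hence flat, outside a subset of codimension at least $2$ in $\bbP^3$. So, $C\to\lambda$ is finite and flat of degree $m$. We have $\calE_\lambda:=\calE|_\lambda\cong\calO\oplus\calO(1)^{\oplus2}$. Let $\calM$ be the image of
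$$
\Sym^k\calE_\lambda\longrightarrow f_*\calO_C(kH).
$$
It is a globally generated bundle of rank $m$ on $\lambda$.

\begin{lemma}\label{genus}
We have
\begin{equation}\label{genus0}
\kappa\le(2k+3)d-2m-2\deg\calM<(2k+3)d.
\end{equation}
If $s=1$, then
\begin{equation}\label{genus1}
\kappa\le(2m+1)d-2m-m(m-1)(a+2).
\end{equation}
\end{lemma}

\begin{proof}
The curve $C$ is a complete intersection of two members of $|h|$. By \eqref{inter} and adjunction, $H\cdot C=d$ and $\deg\omega_C=\kappa-3d$. The Riemann--Roch theorem gives
$$
m+\deg\calM\le m+\deg f_*\calO_C(kH)=\chi(\calO_C(kH))=kd-\tfrac12(\kappa-3d).
$$
Since $\deg\calM\ge0$, this proves \eqref{genus0}.

The divisor $Y$ contains no fiber of $f$ over $\lambda$. So, if $s=1$, the cokernel of $\sigma\colon\calO_\lambda(-a)\to\calE_\lambda$ is a bundle of rank $2$ and degree $a+2$. Its $(m-1)$-th symmetric power has rank $m$ and maps onto $\calM$; hence it is isomorphic to $\calM$. Thus, $2\deg\calM=m(m-1)(a+2)$.
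\end{proof}

\begin{corollary}\label{linear}
If $S$ is contained in a linear complex, then $n\le 2m$.
\end{corollary}

\begin{proof}
We take for $Y$ the pre-image of the complex, so that $s=1$ and $a=0$. Lemmas~\ref{differential} and~\ref{genus} give $m^2+n^2\le\kappa\le 2mn+m+n$. In other words, $(n-m)(n-m-1)\le 2m$. Since $m\ge 2$, this excludes $n-m\ge m+1$.
\end{proof}

\section{Frobenius congruences: $p>0$}\label{frob}

In this section, $p>0$ and $q>1$ is a power of $p$. We denote by $E^{(q)}$ the pull-back of $E$ under the $q$-th power Frobenius morphism of $G$.

\begin{proposition}\label{exist}
For any $r\ge1$, the zero scheme $S$ of a general section of $E^{(q)}(rH)$ is a smooth congruence of bidegree
$$
\left(r(q+r),\ q^2+r(q+r)\right),
$$
with $K_S=(q+2r-4)H$.
\end{proposition}

\begin{proof}
Since $E^{(q)}$ is globally generated and $rH$ is very ample, the sections of $E^{(q)}(rH)$ realize all $1$-jets at every point of $G$. The vanishing of a section at a given point imposes two conditions. The requirement that its derivative, a $2\times4$ matrix, has rank at most $1$ imposes three more. As $5>\dim G$, the zero scheme of a general section is smooth of pure dimension $2$. Its class is
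$$
c_2\left(E^{(q)}(rH)\right)=q^2\beta+r(q+r)(\alpha+\beta),
$$
and adjunction gives its canonical class.

Suppose that $S$ has two components, of bidegrees $(m_1,n_1)$ and $(m_2,n_2)$. They are disjoint, so $m_1m_2+n_1n_2=0$, and hence $m_1n_1=0$. A congruence of order or class zero is a plane in any characteristic; see \cite[Proposition~2.1]{DK}. This is impossible, because $K_S$ is nef.
\end{proof}

\begin{definition}
A \emph{Frobenius congruence} is a smooth congruence which is the zero scheme of a section of $E^{(q)}(H)$ for some power $q>1$ of $p$.
\end{definition}

Its bidegree is $(q+1,q^2+q+1)$. So, equality holds in \eqref{mainineq}, and \eqref{DRineq} fails as soon as $q\ge3$.

\begin{corollary}\label{dense}
In any positive characteristic, the ratios $n/m$ of smooth congruences of positive order are dense in the positive real numbers.
\end{corollary}

\begin{proof}
In Proposition~\ref{exist}, we have $n/m=1+1/(x^2+x)$ with $x=r/q$. These numbers are dense in $[1,\infty)$. The dual congruences give the reciprocal ratios.
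\end{proof}

\begin{example}
For a Frobenius congruence, $d=q^2+2q+2$, and \eqref{double} gives
$$
K_S^2=(q-2)^2d,\qquad c_2(S)=d+2.
$$
If $q=2$, we get an Enriques surface with trivial canonical class, of bidegree $(3,7)$. If $q\ge4$, we get a surface of general type with $K_S^2>3c_2(S)$.
\end{example}

\section{Congruences with a fundamental curve}\label{fund}

We return to arbitrary characteristic. Let $\alpha_x$ denote the plane of lines through a point $x$. An irreducible curve $X\subset\bbP^3$ is a \emph{fundamental curve} of $S$ if $S\cap\alpha_x$ is infinite for all $x\in X$. Smooth complex congruences with a fundamental curve were classified in \cite{AG}. We need only an estimate of the class, but we have to allow inseparable maps and curves all of whose secants are multisecants.

\begin{proposition}\label{fundamental}
Let $S$ be a smooth congruence of order $m\ge2$ with a fundamental curve $X$. Then,
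$$
n\le\max\left\{\tfrac12(m+1)(m+2),\ m^2-m\right\}.
$$
In particular, $n\le m^2-m$ if $m\ge6$.
\end{proposition}

Two distinct $\alpha$-planes meet transversally at one point. It follows that the curves $S\cap\alpha_x$, $x\in X$, cover $S$, so that every ray meets $X$. If $X$ is a line, then $S$ lies in a linear complex, and Corollary~\ref{linear} applies. The proposition therefore follows from the next two lemmas, in which $X$ is not a line.

\begin{lemma}
If a general secant line of $X$ is a ray, then $n\le\frac12(m+1)(m+2)$.
\end{lemma}

\begin{proof}
In this case, $S$ is the closure of the set of secant lines. For a general $x\in X$, the secants through $x$ form an irreducible curve $\Gamma_x\subset\alpha_x$. Let $e$ be its degree. The curves $\Gamma_x$ have a common numerical class $\Gamma$. Two of them meet in the reduced point $\alpha_x\cap\alpha_y$, so $\Gamma^2=1$.

The scheme $S\cap\alpha_x$ is the zero scheme of a section of $Q|_S$. Let $D\ge\Gamma_x$ be its divisorial part. Then, $Q|_S$ maps onto $\calO_S(H-D)$ outside a finite set, so $H-D$ is nef. For a general $y\in X$, the scheme $D\cap\Gamma_y$ is contained in $\alpha_x\cap\alpha_y$. Hence,
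$$
m=c_2(Q|_S)\ge D\cdot(H-D)\ge\Gamma\cdot(H-D)\ge e-1.
$$
It remains to show that $2n\le e(e+1)$.

Suppose first that a general secant contains only two points of $X$, and let $\delta=\deg X$. The projection of $X$ from its general point is generically injective. It is also separable, since a general point of $X$ does not lie on all tangent lines. Thus, $e=\delta-1$. The secant map $X\times X\dashrightarrow S$ has degree at least $2$, and the pre-image of a general $\beta$-plane consists of $\delta(\delta-1)$ reduced points. So, $2n\le e(e+1)$.

Suppose now that a general secant $\ell$ contains three distinct points $x_1,x_2,x_3$ of $X$. Each of them is a general point of $X$, because $S$ is not an $\alpha$-plane. The curves $\Gamma_{x_i}$ are pairwise transversal at $\ell$. Their tangent vectors, considered as maps $U_\ell\to Q_\ell$, have rank $1$ and kernels $x_i$. Thus, the determinant vanishes on three lines in the plane $T_\ell S\subset\Hom(U_\ell,Q_\ell)$, and hence on the whole plane. The maps in such a plane have a common kernel or a common image, and here only the latter is possible. This condition is closed, so $T_S=E\otimes Q_0$ for a line subbundle $Q_0\subset Q|_S$. It follows that $N$ is a twist of $E|_S$, and
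$$
c_1(N)^2=4c_2(N)+d-4n>(2n-1)^2.
$$
On the other hand, adjunction for the plane curve $\Gamma_x$ gives $K_S\cdot\Gamma=e(e-3)-1$. So, $c_1(N)\cdot\Gamma=e^2+e-1$. By the Hodge index theorem, $c_1(N)^2\le(e^2+e-1)^2$. Again, $2n\le e(e+1)$.
\end{proof}

\begin{lemma}
If a general secant line of $X$ is not a ray, then $n\le m^2-m$.
\end{lemma}

\begin{proof}
A general ray meets $X$ at exactly one point. So, the component of $Z\cap f^{-1}(X)$ that dominates $S$, taken with its reduced structure, is purely inseparable over $S$. Its map to $X$, composed with a power of Frobenius if $p>0$, descends to a rational map from $S$ to a curve. A base point of this map would be a ray containing $X$, so there are none. Let $\psi\colon S\to B$ be the Stein factorization.

The generic fiber of $\psi$ is geometrically integral \cite[Corollary~7.3]{Badescu}, and geometrically it lies in a unique $\alpha$-plane. This plane is defined over $\Bbbk(B)$, since it is given by the kernel of the linear map from $W\otimes\Bbbk(B)$ to the space of sections of $Q$ on the generic fiber. We obtain a morphism $\phi\colon B\to\bbP^3$ with image $X$, and $S$ embeds as a divisor in the $\bbP^2$-bundle
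$$
V=B\times_{\bbP^3}\Fl\longrightarrow B.
$$
Let $e\ge1$ be its degree on the fibers.

We claim that $\phi$ is a closed embedding. Otherwise, it maps a subscheme $B_0$ of length $2$ to a reduced point $x$. The subscheme $\psi^{-1}(B_0)$ of $B_0\times\alpha_x$ is given by a ternary form of degree $e$ with coefficients in a two-dimensional algebra. The two components of this form have a common zero $\ell$. Then, $B_0\times\{\ell\}$ lies in $S$ and is contracted by the embedding $S\subset G$, which is absurd.

So, $X\cong B$ is a smooth curve. Let $\delta\ge 2$ be its degree, and put $\gamma=2g(X)-2$. Let $\Phi$ be the class of a fiber of $V\to B$. The bundle $E|_S$ has a quotient line bundle of numerical class $h=\delta\Phi$, and hence $n=c_2(E|_S)=e\delta$. On $V$, we have $H^3=2\delta$, so $S\equiv eH+(m-n)\Phi$. Also,
$$
K_V\equiv-3H+(2\delta+\gamma)\Phi,\qquad c_2(V)\equiv3H^2-(4\delta+3\gamma)H\Phi.
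$$
Since $K_S=(K_V+S)|_S$ and $c_2(S)=c_2(V)|_S+K_S\cdot S|_S$, formula \eqref{double} becomes
$$
m^2+n^2=7d+(4H+K_V)\cdot K_S-c_2(V)\cdot S=(2e+1)d+e(e+1)\gamma.
$$
Therefore,
\begin{equation}\label{fundeq}
e^2\delta^2-(2e+1)e\delta-e(e+1)\gamma=m(2e+1-m)\le e(e+1).
\end{equation}

Suppose that $X$ spans $\bbP^3$. Castelnuovo's bound for smooth space curves, which holds in any characteristic \cite[Theorem~IV.6.4]{Hartshorne}, gives $\delta\ge 3$ and $\gamma\le\frac12\delta^2-2\delta$. The left-hand side of \eqref{fundeq} is then at least
$$
e\delta\left(\tfrac12(e-1)\delta+1\right)\ge\tfrac32e(3e-1)>e(e+1),
$$
a contradiction. So, $X$ lies in a plane $\Pi$, and $\gamma=\delta(\delta-3)$. Now, \eqref{fundeq} says that
\begin{equation}\label{planeeq}
\delta(e+2-\delta)\le e+1.
\end{equation}

The equation of $\Pi$ defines a non-zero section of $\calO_S(H-h)\subset E|_S$. Its divisor $R$ lies in the $\beta$-plane of $\Pi$, and $R\cdot H=m$, $R\cdot\Phi=e>0$. Thus, $X$ is dominated by an irreducible plane curve of degree at most $m$. Comparing the genera, we get $\delta\le m$. If $e\ge m$, then $2\le\delta\le e$, and $\delta(e+2-\delta)\ge2e$ contradicts \eqref{planeeq}. Hence, $e\le m-1$ and $n=e\delta\le m^2-m$.
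\end{proof}

\section{Congruences of large class, coplanar case}\label{copl}

In this section, we assume that $s=1$. If $a=0$, then $Y$ is the pre-image of a linear complex containing $S$. Suppose that $a\ge1$. We may consider $\sigma$ as a section of $(\Sym^aE)(H)$ on $G$. At the generic point of $G$, it is an irreducible binary form of degree $a$. Let $q$ be its degree of inseparability. It divides $a$, and it is equal to $1$ or to a power of $p$.

When $q=1$, the following lemma is an instance of Laudal's argument \cite{Laudal}.

\begin{lemma}\label{laudal}
The section $\sigma$ lies in the subbundle $(\Sym^{a/q}E^{(q)})(H)$, and $m\le q+1$.
\end{lemma}

\begin{proof}
At the generic point, $\sigma$ is a separable form in the $q$-th powers of the variables. This proves the first assertion. It follows that $\sigma$ is the pull-back of a section $\sigma_0$ under the relative Frobenius map from $\Fl$ to the $\bbP^1$-bundle $\Fl_0\to G$ associated with $E^{(q)}$. The divisor $Y_0$ of $\sigma_0$ is generically \'etale over $G$.

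The derivative of $\sigma_0$ along the fibers of $\Fl_0\to G$ is a section of $\Omega^1_{\Fl_0/G}(Y_0)|_{Y_0}$ that does not vanish at the generic point of $Y_0$. The pull-back of $\Omega^1_{\Fl_0/G}$ to $\Fl$ is $\calO(qH-2qh)$. We obtain a non-zero section of
$$
\calO_Y\left((q+1)H+(a-2q)h\right).
$$
It vanishes on $Z$, because $\sigma_0$ is identically zero on the fibers over $S$. Restricting it to the generic fiber of $Y\to\bbP^3$, which is a line over $\bbK$, we get a non-zero binary form of degree $q+1$ that vanishes at the point $\xi$ of degree $m$.
\end{proof}

\begin{theorem}\label{coplanar}
Let $S$ be a smooth coplanar congruence of order $m\ge3$. Assume that $S$ has no fundamental curve and is not contained in a linear complex. Then, $p>0$, $m-1$ is a power of $p$, and $n\le m^2-m+1$. If equality holds, then $S$ is a Frobenius congruence.
\end{theorem}

\begin{proof}
Put $u=a+1\ge2$. The equation $\sigma$ is a section of $\Omega^1_{\bbP^3}(u+1)$, that is, a homomorphism
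$$
\omega\colon W\otimes\calO_{\bbP^3}\longrightarrow\calO_{\bbP^3}(u)
$$
that vanishes on $\calO_{\bbP^3}(-1)$. Let $\mathfrak b$ be the ideal generated by its components. Since $Y$ is prime, the zero set of $\mathfrak b$ has dimension at most $1$. Since $S$ is not an $\alpha$-plane and has no fundamental curve, the subscheme $B_1\subset Z$ defined by $\mathfrak b\calO_Z$ also has dimension at most $1$.

The divisor $Y$ is the locus where $\omega$ vanishes on $U$. So, $\omega$ induces a map $Q\to\calO_Z(uh)$ on $Z$, and $B_1$ is its zero scheme. By \eqref{inter},
$$
h\cdot[B_1]=h\cdot c_2\left(Q^\vee(uh)\right)=m-ud+u^2m.
$$

Let $B$ be the zero scheme of $d\sigma\colon N\to\calO_Z(Y)$. In affine coordinates $y_1,y_2$ on the fibers of $f$, we can write locally $\sigma=b_0+b_1y_1+b_2y_2$, where $b_0,b_1,b_2$ generate $\mathfrak b$. The ideal of $B$ contains the partial derivatives $b_1,b_2$, and they generate $\mathfrak b\calO_Z$. Thus, $B$ is a subscheme of $B_1$. In particular, it has the expected codimension, and
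$$
h\cdot[B]=h\cdot c_2\left(N^\vee(Y)\right)=m^2+n^2-u\kappa+(2u-1)d+(u-1)^2m.
$$
The inequality $h\cdot[B]\le h\cdot[B_1]$, together with \eqref{genus1}, gives
\begin{align*}
m^2+n^2&\le u\kappa-(3u-1)d+2um\\
&\le\left(2(m-1)u+1\right)d-m(m-1)u(u+1).
\end{align*}
If we put $j=n-(m-1)u$, this takes the form
\begin{equation}\label{key}
j(j-1)+(m-1)(u-1)(u-m)\le0.
\end{equation}
As $j$ is an integer, we conclude that $u\le m$. Lemma~\ref{laudal} now yields
$$
m-1\le q\le a=u-1\le m-1.
$$
So, $a=q=m-1\ge2$, and $q$ is a power of $p>0$. Moreover, \eqref{key} shows that $j\le1$, that is, $n\le m^2-m+1$.

Since $a=q$, the equation $\sigma$ is a section of $E^{(q)}(H)$. Its zero scheme $S'\subset G$ contains $S$. It contains no divisor, because $Y$ is prime and dominates $G$. Hence, $S'$ is a Cohen--Macaulay surface of bidegree $(q+1,q^2+q+1)$. If $n=m^2-m+1$, then $S$ and $S'$ have the same degree, and therefore $S=S'$.
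\end{proof}

\section{Congruences of large class, non-coplanar case}\label{noncopl}

In this section, we assume that $s\ge2$. When the rays through the generic point lie on a quadric cone, we need an analogue of \eqref{genus1}.

\begin{lemma}\label{conic}
If $s=2$ and $m\ge5$, then
$$
\kappa\le(m+2)d-\tfrac14m(m-4)(a+2).
$$
\end{lemma}

\begin{proof}
We have $k=\lfloor m/2\rfloor$. Let $Y_\lambda=Y\cap f^{-1}(\lambda)$. The bundle $\calR=f_*\calO_{Y_\lambda}(kH)$ on $\lambda$ is the cokernel of
$$
\sigma\colon\left(\Sym^{k-2}\calE_\lambda\right)(-a)\longrightarrow\Sym^k\calE_\lambda.
$$
It has rank $2k+1$ and degree $2k^2+\frac12ak(k-1)$, and it maps onto $\calM$.

If $m=2k+1$, then $\calM=\calR$, and \eqref{genus0} gives
$$
\kappa\le(m+2)d-4k^2-ak(k-1)\le(m+2)d-k(k-1)(a+2).
$$
This suffices, since $4k(k-1)\ge m(m-4)$.

If $m=2k$, the kernel of $\calR\to\calM$ is a line bundle $\calO_\lambda(-b)$. It defines a section $\tau$ of $\calO_{Y_\lambda}(kH+bh)$ that vanishes on $C$. Over $\bbK$, the corresponding form of degree $k$ is prime to $\sigma$. Since $\lambda$ is general, the same holds over the generic point of $\lambda$. So, $\tau$ vanishes on no component of $Y_\lambda$. Computing on $f^{-1}(\lambda)$, where $H^3=2$, $H^2h=1$, and $h^2=0$, we find
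$$
d=H\cdot C\le H(2H+ah)(kH+bh)=4k+ka+2b.
$$
Substituting $\deg\calM=\deg\calR+b$ into \eqref{genus0}, we obtain
$$
\kappa\le(m+2)d-4k^2-ak(k-2)\le(m+2)d-k(k-2)(a+2).
$$
It remains to note that $4k(k-2)=m(m-4)$.
\end{proof}

\begin{theorem}\label{noncoplanar}
Let $S$ be a smooth congruence of order $m\ge14$ which is not coplanar. Then, $n\le m^2-m$.
\end{theorem}

\begin{proof}
Suppose that $n\ge m^2-m+1$. By Lemma~\ref{hodge}, we have $\kappa>md$.

If $s\ge3$, Lemmas~\ref{hilbert} and~\ref{genus} give $\kappa<(2\lfloor m/3\rfloor+5)d\le md$, a contradiction.

If $s=2$, Lemmas~\ref{differential} and~\ref{conic} give
$$
\tfrac14m(m-4)(m^2+n^2)\le\tfrac14m(m-4)(a+2)\kappa\le\kappa\left((m+2)d-\kappa\right)<2md^2.
$$
The last inequality holds because $x\mapsto x((m+2)d-x)$ decreases for $x\ge md$. Thus, $m-4<8d^2/(m^2+n^2)$. But $n>13m$, so that $d^2/(m^2+n^2)<196/170<5/4$. This contradicts $m\ge14$.
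\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $S$ be a smooth congruence of lines in $\bbP^3$ of bidegree $(m,n)$ with $m\ge14$, over an algebraically closed field of characteristic $p\ge0$. Then,
$$
n\le m^2-m+1,
$$
and equality holds if and only if $S$ is a Frobenius congruence. For a given $m\ge 14$, the bound is attained if and only if $p>0$ and $m-1$ is a power of $p$.
\end{theorem}

\begin{proof}
If $S$ lies in a linear complex, has a fundamental curve, or is not coplanar, then $n\le m^2-m$ by Corollary~\ref{linear}, Proposition~\ref{fundamental}, or Theorem~\ref{noncoplanar}, respectively. In the remaining case, we apply Theorem~\ref{coplanar}. Frobenius congruences attain the bound, and they exist for all powers of $p$ by Proposition~\ref{exist}.
\end{proof}

\begin{remark}
For any non-coplanar smooth congruence, Lemma~\ref{hilbert} gives $k\le m/2$. So, $\kappa<(m+3)d$ by \eqref{genus0}, and $n\le m+(m+2)^2$ by Lemma~\ref{hodge}. Together with Corollary~\ref{linear}, Proposition~\ref{fundamental}, and Theorem~\ref{coplanar}, this shows that
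$$
n\le m^2+5m+4
$$
for all smooth congruences of order $m\ge3$. Hence, only finitely many bidegrees with $m\ge3$ could violate \eqref{mainineq}, and our argument does not exclude them. The description of the case of equality does not extend to $m=3$, as the dual of a complex Reye congruence shows.
\end{remark}

\begin{question}
Does the inequality \eqref{mainineq} hold for $3\le m\le13$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AC} E.~Arrondo and S.~Cobo, \emph{On the stability of the universal quotient bundle restricted to congruences of low degree of $\mathbb G(1,3)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{9} (2010), 503--522.

\bibitem{AG} E.~Arrondo and M.~Gross, \emph{On smooth surfaces in $\mathrm{Gr}(1,\bbP^3)$ with a fundamental curve}, Manuscripta Math. \textbf{79} (1993), 283--298.

\bibitem{AS} E.~Arrondo and I.~Sols, \emph{On congruences of lines in the projective space}, M\'em. Soc. Math. France (N.S.) \textbf{50} (1992).

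\bibitem{Badescu} L.~B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, New York, 2001.

\bibitem{DK} I.~Dolgachev and S.~Kond\=o, \emph{Bitangent surfaces and involutions of quartic surfaces}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Art.~23.

\bibitem{DR} I.~Dolgachev and I.~Reider, \emph{On rank $2$ vector bundles with $c_1^2=10$ and $c_2=3$ on Enriques surfaces}, in: Algebraic geometry (Chicago, 1989), Lecture Notes in Math. \textbf{1479}, Springer, Berlin, 1991, 39--49.

\bibitem{EP} G.~Ellingsrud and C.~Peskine, \emph{Sur les surfaces lisses de $\bbP_4$}, Invent. Math. \textbf{95} (1989), 1--11.

\bibitem{Gross} M.~Gross, \emph{The distribution of bidegrees of smooth surfaces in $\mathrm{Gr}(1,\bbP^3)$}, Math. Ann. \textbf{292} (1992), 127--147.

\bibitem{Harris} J.~Harris, \emph{The genus of space curves}, Math. Ann. \textbf{249} (1980), 191--204.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. \textbf{52}, Springer, New York, 1977.

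\bibitem{Laudal} O.~A.~Laudal, \emph{A generalized trisecant lemma}, in: Algebraic geometry (Troms\o, 1977), Lecture Notes in Math. \textbf{687}, Springer, Berlin, 1978, 112--149.

\bibitem{PRS} J.~Page, T.~Ryan, and K.~E.~Smith, \emph{Smooth surfaces with maximal lines}, preprint, 2024.

\end{thebibliography}

\end{document}
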